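\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\norm}[1]{\big\lVert#1\big\rVert}
\newcommand{\R}{\mathbb{R}}
\newcommand{\wh}{\widehat}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\sech}{sech}

\title[Arbitrary moments and Hardy's theorem with gaps]{Heisenberg's inequality for arbitrary moments and Hardy's theorem with gaps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, up to an absolute factor, the best constant in Heisenberg's inequality with moments of arbitrary orders in any dimension, and we find its exact asymptotics for high orders. In particular,
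$$\inf_f\frac{\norm{|x|^mf}_2\norm{|\xi|^m\wh f\,}_2}{\|f\|_2^2}\sim\frac{\pi}{\Gamma(d/2)}\Big(\frac{4m}{\pi}\Big)^{d/2}\Big(\frac{\kappa m}{2\pi e}\Big)^m,$$
where $\kappa=2^{7/3}e^{12\zeta'(-1)}=0.69231\ldots$, so Gaussians miss the infimum by an exponential factor.

We then study Hardy's uncertainty principle when the moments are controlled only for $m$ in a set $S$. The Gaussian threshold survives if and only if $S$ is not porous. It drops by the largest possible factor $\kappa$ if and only if $S$ is superlacunary. This solves a problem of Saucedo and Tikhonov.
\end{abstract}
\maketitle

\section{Introduction}

We normalize the Fourier transform on $\R^d$ by
$$\wh f(\xi)=\int_{\R^d}f(x)e^{-2\pi i\langle x,\xi\rangle}dx.$$
Heisenberg's inequality says that $\norm{|x|f}_2\norm{|\xi|\wh f\,}_2\ge\frac d{4\pi}\|f\|_2^2$, with equality for Gaussians. Its extension to moments of any orders $a,b>0$ goes back to Hirschman \cite{Hi}, see also \cite{CP2,FS}:
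\begin{equation}\label{heis}
\norm{|x|^af}_2^{2\theta}\,\norm{|\xi|^b\wh f\,}_2^{2(1-\theta)}\ge K\|f\|_2^2,\qquad\theta=\frac b{a+b}.
\end{equation}
Let $K_d(a,b)$ be the best constant in \eqref{heis}. Its value is known only for a few special pairs $(a,b)$. It has been studied as a ground state energy \cite{LM,We} and estimated from below by entropy methods \cite{Hi,ZPSD}. Sharp constants were found recently for other inequalities of higher order \cite{DLLN,HLZ}, in which the spatial weight remains $|x|$ and derivatives enter the right-hand side.

Moments of high order also govern a second classical form of the uncertainty principle. Put
$$\Pi_m(f)=\norm{|x|^mf}_2\,\norm{|\xi|^m\wh f\,}_2.$$
For a Gaussian, $\Pi_m(f)^{1/m}\sim m/(2\pi e)$. Away from their endpoints, the theorems of Hardy \cite{Ha}, Cowling and Price \cite{CP1} and Beurling \cite{Ho2,BDJ} say that no function does better for all $m$:
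\begin{equation}\label{hardy}
\limsup_{m\to\infty}\frac{2\pi e}m\,\Pi_m(f)^{1/m}\ge1\qquad\text{if }f\ne0.
\end{equation}
Exact thresholds are also known for convex regularly varying weights. For these, and for two-sided estimates with more general weights, see Neyt \cite{Ne}.

While finding the sharp pointwise decay in the subcritical range of Hardy's theorem, Saucedo and Tikhonov \cite{ST} proved estimates that are uniform in the order of the moments. These give $K_d(m,m)\ge C^{-m}m!$ with an unspecified $C$, whereas the entropy bounds grow only exponentially. This led them to the following question \cite[Section 5]{ST}. For a weight
\begin{equation}\label{weight}
w(x)^2=\sum_{m>d/2}\frac{c_m}{m!}|x|^{2m},\qquad c_m\ge0,
\end{equation}
let $E_w=\{f\in L_1(\R^d):fw,\,\wh fw\in L_2\}$. Let $G$ be the set of $D>0$ such that, for every such weight, $\sum c_mD^{-2m}=\infty$ implies $E_w=\{0\}$. They showed that $\sqrt{2\pi}\le\inf G<\infty$, the lower bound coming from the Gaussian, and asked for the value of $\inf G$.

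We answer this question, and show that the Gaussian value is not the right one. Our first result describes $K_d(a,b)$ in the whole range of parameters. Put
$$\ell=\frac{2ab}{a+b},\qquad T(v)=\frac2{\coth av+\coth bv},\qquad k_\nu(v)=\frac{e^{-\nu v}}{v(1-e^{-2v})},$$
and, with $\psi=\Gamma'/\Gamma$,
\begin{align*}
B_\nu&=\exp\Big(\ell\big(\psi(\tfrac\nu2)-\log\pi\big)+2\int_0^\infty\big(\ell v-T(v)\big)k_\nu(v)\,dv\Big),\\
\rho_\nu(t)&=\exp\Big(-2\int_0^\infty(1-\cos tv)\,T(v)k_\nu(v)\,dv\Big).
\end{align*}

\begin{theorem}\label{thm:main}
Let $d\ge1$ and $a,b>0$. Write $K=K_d(a,b)$, $B=B_{d/2}$, $\rho=\rho_{d/2}$ and $\varepsilon=\sqrt{\ell^3/(d(d+\ell))}$. Then
\begin{equation}\label{twosided}
B\le K\approx(1+\varepsilon)B.
\end{equation}
Moreover, $K/B\to1$ as $\varepsilon\to0$, while as $\varepsilon\to\infty$
\begin{equation}\label{large}
K=\big(1+O(\varepsilon^{-1})\big)\,\frac{4(a+b)\,\theta^\theta(1-\theta)^{1-\theta}\sin\pi\theta}{\int_\R\rho(t)\,dt}\,B.
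\end{equation}
All implied constants are absolute, and the limit is uniform in $a,b,d$.
\end{theorem}

\begin{corollary}\label{cor:asym}
Let $\kappa=2^{7/3}e^{12\zeta'(-1)}=0.69231\ldots$, where $\zeta$ is the Riemann zeta function. For fixed $d$ and $m\to\infty$,
$$K_d(m,m)=\inf_{f\ne0}\frac{\Pi_m(f)}{\|f\|_2^2}\sim\frac{\pi}{\Gamma(d/2)}\Big(\frac{4m}\pi\Big)^{d/2}\Big(\frac{\kappa m}{2\pi e}\Big)^m.$$
\end{corollary}

Thus each single moment can be exponentially smaller than for the Gaussian, although by \eqref{hardy} they cannot all be. To measure how many moments are needed in \eqref{hardy}, we define for an infinite set $S\subset\mathbb N$
$$\kappa(S)=\inf_{0\ne f\in L_2(\R^d)}\ \limsup_{m\in S,\ m\to\infty}\frac{2\pi e}m\,\Pi_m(f)^{1/m}.$$
We call $S$ \emph{porous} if there is $\delta>0$ such that, for all large $R$, the interval $[0,R]$ contains a subinterval of length $\delta R$ disjoint from $S$. We call $S$ \emph{superlacunary} if the ratios $m'/m$ with $m,m'\in S$, $m\to\infty$, have no limit point in $(1,\infty)$.

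\begin{theorem}\label{thm:gaps}
For every $d\ge1$ and every infinite $S\subset\mathbb N$ one has $\kappa\le\kappa(S)\le1$. Furthermore,
\begin{enumerate}[label=\textnormal{(\arabic*)}]
\item $\kappa(S)=1$ if and only if $S$ is not porous;
\item $\kappa(S)=\kappa$ if and only if $S$ is superlacunary.
\end{enumerate}
\end{theorem}

The solution of the problem of Saucedo and Tikhonov follows.

\begin{corollary}\label{cor:ST}
In every dimension, $G=[D_*,\infty)$, where
$$D_*=\sqrt{2\pi/\kappa}=2^{-2/3}\sqrt\pi\,e^{-6\zeta'(-1)}=3.01257\ldots.$$
\end{corollary}

\begin{remark}
\begin{enumerate}[label=(\roman*)]
\item Dividing $\log K\ge\log B$ by $\ell$ and letting $a=b\to0$, one recovers Beckner's logarithmic uncertainty principle with its sharp constant $\psi(d/4)-\log\pi$ \cite{Be}.
\item The limit $b\to\infty$ corresponds to bandlimited functions. For $d=1$ and large $a$, the right-hand side of \eqref{large} then becomes $\sqrt{8\pi a}\,(a/(\pi e))^{2a}$. After rescaling, this agrees with the asymptotics of B\"ottcher and Widom \cite{BW} for Wirtinger's inequality of order $a$. As in their work, the mechanism is that a certain operator has almost rank one.
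\item The squares and the numbers $\lfloor e^{\sqrt j}\rfloor$ form sets which are not porous, so \eqref{hardy} holds along them. On the other hand, $\kappa(\{j!\})=\kappa$ and $\kappa<\kappa(\{2^j\})<1$.
\item Our main tool is the Mellin transform, combined with Szeg\H o's device of dividing by an outer function. The Mellin transform was used by Yafaev \cite{Ya} for Hardy--Rellich inequalities and by Hedenmalm \cite{He} for Beurling's theorem. To our knowledge it is also combined with harmonic measure in a strip in the recent work of OpenAI on the Cohn--Elkies bound, cited in \cite{Sa}. The construction for porous sets follows a scheme from Beurling--Malliavin theory, cf.\ \cite{Co}.
\end{enumerate}
\end{remark}

{\it Notation.}\\
We write $X\lesssim Y$ for $X\le CY$, and $X\approx Y$ if also $Y\lesssim X$. In the proof of Theorem \ref{thm:main} these constants are absolute. Elsewhere they may depend on the fixed data, but never on the order of a moment. The letter $s=\sigma+it$ is a complex variable. A function \emph{decreases rapidly} in a vertical strip if it is $O(|t|^{-N})$ for every $N$, uniformly in $\sigma$.

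\vspace{1mm}
{\it Outline of the paper.}\\
Section \ref{sec2} turns \eqref{heis} into an extremal problem for analytic functions in a strip. Theorem \ref{thm:main} and Corollary \ref{cor:asym} are proved in Section \ref{sec3}, and Theorem \ref{thm:gaps} and Corollary \ref{cor:ST} in Section \ref{sec4}. Section \ref{sec5} contains two further applications and open questions.

\section{Motivation: reduction to a strip}\label{sec2}

\subsection{The Mellin transform}
Let $Y$ be a solid spherical harmonic with $\|Y\|_{L_2(\mathbb S^{d-1})}=1$, and put $\nu=d/2+\deg Y$. We say that $f(x)=Y(x)f_0(|x|)$ has \emph{type} $\nu$. By Bochner's formula \cite[Chapter IV]{SW},
$$\wh f(\xi)=(-i)^{\deg Y}Y(\xi)f_1(|\xi|),$$
where $f_1$ is the Fourier transform of $f_0$, both being viewed as radial functions on $\R^{2\nu}$. Every $f\in L_2$ is an orthogonal sum of such \emph{components}, and the quantities $\norm{|x|^af}_2^2$ and $\norm{|\xi|^b\wh f\,}_2^2$ split accordingly. Components of a Schwartz function are Schwartz functions.

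We shall use the standard fact that Schwartz functions, and hence polynomials times $e^{-\pi|x|^2}$, are dense with respect to the norm $\|f\|_2+\norm{|x|^af}_2+\norm{|\xi|^b\wh f\,}_2$. Set
$$\gamma(s)=\pi^{-s/2}\,\Gamma\Big(\frac{\nu+s}2\Big),\qquad\gamma_*(s)=\gamma(|\sigma|+it).$$

\begin{lemma}\label{lem:mellin}
\textnormal{(1)} For a Schwartz function $f$ of type $\nu$ there is an entire function $\Phi$ such that, for $\sigma>-\nu$,
\begin{equation}\label{mellin}
\int_0^\infty f_0(r)r^{\nu+s-1}dr=\gamma(s)\Phi(s),\qquad\int_0^\infty f_1(r)r^{\nu+s-1}dr=\gamma(s)\Phi(-s).
\end{equation}
The function $\gamma_*\Phi$ decreases rapidly in every vertical strip, and for $a,b\ge0$
\begin{equation}\label{planch}
\begin{aligned}
\norm{|x|^af}_2^2&=\frac1{2\pi}\int_\R|\gamma_*\Phi|^2(a+it)\,dt,\\
\norm{|\xi|^b\wh f\,}_2^2&=\frac1{2\pi}\int_\R|\gamma_*\Phi|^2(-b+it)\,dt.
\end{aligned}
\end{equation}

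\textnormal{(2)} Conversely, let $\Phi$ be analytic in a closed strip $-b_0\le\sigma\le a_0$, $a_0,b_0>0$, and let $\gamma_*\Phi$ decrease rapidly there. Then $\Phi$ corresponds to a function $f\in L_2$ of type $\nu$ which satisfies \eqref{planch} for $0\le a\le a_0$ and $0\le b\le b_0$.
\end{lemma}

\begin{proof}
(1) Denote the integrals in \eqref{mellin} by $F_0(s)$ and $F_1(s)$. They are analytic for $\sigma>-\nu$. The formula for the Fourier transform of $|x|^{s-\nu}$ on $\R^{2\nu}$ reads
\begin{equation}\label{fe}
F_1(s)/\gamma(s)=F_0(-s)/\gamma(-s),\qquad|\sigma|<\nu.
\end{equation}
Hence $F_0/\gamma$ extends to an entire function $\Phi$, and \eqref{mellin} holds. The rapid decrease follows by integration by parts, and \eqref{planch} is Plancherel's theorem in the variable $\log r$.

(2) Put $f_0(r)=\frac1{2\pi}\int\gamma(it)\Phi(it)r^{-\nu-it}dt$. By density, \eqref{fe} holds almost everywhere on the imaginary axis for all $L_2$ functions. Therefore $f_1$ is given by the same formula with $\Phi(-it)$ in place of $\Phi(it)$. Moving the line of integration and applying Plancherel's theorem gives \eqref{planch}.
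\end{proof}

The Gaussian corresponds to a constant $\Phi$. If $f_0(r)$ is a polynomial in $r^2$ times $e^{-\pi r^2}$, then $\Phi$ is a polynomial.

\subsection{An outer function}
By \eqref{planch}, inequality \eqref{heis} compares an analytic function on the imaginary axis with its values on the edges of the strip $-b\le\sigma\le a$. The weight $|\gamma_*|^2$ is far from constant on the edges, so there is no reason for a constant $\Phi$ to be extremal. Szeg\H o's theorem suggests instead the reciprocal of the outer function with modulus $|\gamma_*|$ on the edges. We now write this function down.

Let $k=k_\nu$ and $e_\nu=\frac12(\psi(\nu/2)-\log\pi)$. Then
\begin{equation}\label{gamma}
\log\gamma(s)=\log\gamma(0)+e_\nu s+\int_0^\infty(e^{-sv}-1+sv)k(v)\,dv,\qquad\sigma>-\nu,
\end{equation}
because both sides have second derivative $\sum_{j\ge0}(\nu+s+2j)^{-2}$ and they agree to first order at $0$. Put
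$$A(s)=\ell+\frac{a-b}{a+b}\,s,\qquad E_v(s)=\frac{e^{-av}\sinh((b+s)v)+e^{-bv}\sinh((a-s)v)}{\sinh((a+b)v)},$$
and define
$$\log\Omega(s)=\log\gamma(0)+e_\nu A(s)+\int_0^\infty\big(E_v(s)-1+A(s)v\big)k(v)\,dv.$$
Since $E_v(s)=1-A(s)v+O(v^2)$ as $v\to0$, the function $\Omega$ is analytic and zero-free in the closed strip.

\begin{lemma}\label{lem:outer}
One has $|\Omega|=|\gamma_*|$ on the lines $\sigma=a$ and $\sigma=-b$. In the strip, $|\Omega/\gamma_*|$ is bounded above and below by powers of $2+|t|$. Finally,
\begin{equation}\label{axis}
|\gamma(it)/\Omega(it)|^2=\rho_\nu(t)/B_\nu.
\end{equation}
\end{lemma}

\begin{proof}
Let $0\le\sigma\le a$ and $\eta=1-\sigma/a$. We have $A(\sigma)-\sigma=\ell\eta$ and $\Re E_v(s)=E_v(\sigma)\cos tv$. The function $y(\sigma)=e^{-\sigma v}-E_v(\sigma)$ solves $y''=v^2y$ with $y(a)=0$ and $y(0)=T(v)$. Hence, by \eqref{gamma},
$$\log\Big|\frac{\Omega(s)}{\gamma_*(s)}\Big|=e_\nu\ell\eta+\int_0^\infty\Big(\ell\eta v-T(v)\frac{\sinh\eta av}{\sinh av}\cos tv\Big)k(v)\,dv.$$
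For $-b\le\sigma\le0$ the same formula holds with $b$ in place of $a$ and $\eta=1-|\sigma|/b$. The cases $\eta=0$ and $\eta=1$ give the first and the last assertion.

The right-hand side is bounded for $t=0$, and it differs from its value at $t=0$ by at most $\int(1-\cos tv)Tk\,dv$. This is $O(\log(2+|t|))$, by the elementary relations
\begin{equation}\label{elem}
\begin{gathered}
T(v)\le\min(1,\ell v),\qquad\frac1{1-e^{-2v}}\le1+\frac1{2v},\\
\int_0^\infty(1-\cos tv)e^{-pv}\frac{dv}v=\frac12\log\Big(1+\frac{t^2}{p^2}\Big).
\end{gathered}
\end{equation}
This proves the second assertion.
\end{proof}

Call $h$ \emph{admissible} if it is analytic and rapidly decreasing in the strip $-b\le\sigma\le a$. By Fourier inversion, such an $h$ has the form $h(s)=\int_\R g(u)e^{su}du$. By Lemmas \ref{lem:mellin} and \ref{lem:outer}, the relation $h=\Omega\Phi$ assigns an admissible $h$ to each Schwartz function of type $\nu$, and a function of type $\nu$ to each admissible $h$. In both cases
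\begin{equation}\label{dict}
\begin{gathered}
\norm{|x|^af}_2=\|ge^{au}\|_2,\qquad\norm{|\xi|^b\wh f\,}_2=\|ge^{-bu}\|_2,\\
\|f\|_2^2=\frac1{2\pi B_\nu}\int_\R|h(it)|^2\rho_\nu(t)\,dt.
\end{gathered}
\end{equation}
The Fourier transform has now disappeared from the problem.

We also record that, for any $g$ and $|\sigma|<m$,
\begin{equation}\label{carlson}
\int_\R|g(u)|e^{\sigma u}du\le\frac2{\sqrt{m-|\sigma|}}\,\|ge^{mu}\|_2^{\frac{m+\sigma}{2m}}\,\|ge^{-mu}\|_2^{\frac{m-\sigma}{2m}}.
\end{equation}
To see this, split the integral at the point where $e^{2mu}=\|ge^{mu}\|_2/\|ge^{-mu}\|_2$ and apply the Cauchy--Schwarz inequality to each part.

\section{Proofs of Theorem \ref{thm:main} and Corollary \ref{cor:asym}}\label{sec3}

\subsection{Properties of $\rho_\nu$}

\begin{lemma}\label{lem:rho}
\textnormal{(1)} For $\nu\ge1/2$ one has $\rho_{\nu+1}/B_{\nu+1}\le\rho_\nu/B_\nu$ on $\R$.

\textnormal{(2)} Let $\rho=\rho_{d/2}$ and $\tau=\varepsilon/\ell$. Then $\rho(t)\ge e^{-C\tau^2t^2}$. If $a,b\ge2$, then also $\rho(t)\le(1+c\tau^2t^2)^{-1}$. Here $C,c>0$ are absolute.
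\end{lemma}

\begin{proof}
(1) Since $e_{\nu+1}-e_\nu=\int_0^\infty v(k_\nu-k_{\nu+1})\,dv$, we get
$$\log\frac{\rho_\nu(t)}{B_\nu}-\log\frac{\rho_{\nu+1}(t)}{B_{\nu+1}}=\int_0^\infty\cos(tv)\,\frac{T(v)}v\,\frac{e^{-(\nu-1/2)v}}{\cosh(v/2)}\,dv.$$
The functions $e^{-(\nu-1/2)|v|}$ and $1/\cosh(v/2)$ are positive definite. So is
$$\frac{T(v)}v=2\int_0^\infty e^{-y(v\coth av+v\coth bv)}dy.$$
Indeed, $v\coth av=\frac1a+\frac2a\sum_{j\ge1}\frac{v^2}{v^2+(\pi j/a)^2}$, and each function
$$\exp\Big(-\frac{yv^2}{v^2+p^2}\Big)=e^{-y}\exp\Big(\frac{yp^2}{v^2+p^2}\Big)$$
is positive definite. Thus the cosine transform above is non-negative.

(2) Let $\nu=d/2$, so that $\tau^2\approx\min(\ell,\nu)/\nu^2$. By \eqref{elem},
$$-\log\rho(t)\le t^2\int_0^\infty\big(v+\tfrac12\big)e^{-\nu v}\min(1,\ell v)\,dv\lesssim\tau^2t^2.$$
If $a,b\ge2$, then $T(v)\ge\tanh2v\ge1-e^{-2v}$. Also $T(v)\ge\tanh(\ell v/2)$, whence
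$$\frac{T(v)}{1-e^{-2v}}\gtrsim\min\Big(\ell,\frac1v\Big)\ge\min(\ell,\nu)e^{-\nu v}.$$
Therefore $T(v)/(1-e^{-2v})\ge\beta e^{-\nu v}$ for some $\beta\ge1$ with $\beta\gtrsim\min(\ell,\nu)$. By \eqref{elem} and Bernoulli's inequality,
$$\rho(t)\le\Big(1+\frac{t^2}{4\nu^2}\Big)^{-\beta}\le\Big(1+\frac{\beta t^2}{4\nu^2}\Big)^{-1}.\qedhere$$
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
A unitary dilation preserves both sides of \eqref{heis}, and it can be chosen to make the two moments equal. By the inequality between arithmetic and geometric means,
\begin{equation}\label{sumform}
K=\inf_{f\ne0}\frac{\theta\norm{|x|^af}_2^2+(1-\theta)\norm{|\xi|^b\wh f\,}_2^2}{\|f\|_2^2}.
\end{equation}
In the notation of \eqref{dict} the numerator equals $\int|g|^2\omega$, where
$$\omega(u)=\theta e^{2au}+(1-\theta)e^{-2bu}\ge1.$$
Euler's beta integral gives, for $-2b<\sigma<2a$,
\begin{equation}\label{beta}
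\int_\R\frac{e^{su}}{\omega(u)}\,du=\frac{\pi\,\theta^{-z}(1-\theta)^{z-1}}{2(a+b)\sin\pi z},\qquad z=\frac{2b+s}{2(a+b)}.
\end{equation}
Let $J$ be the value at $s=0$, where $z=\theta$. Since $(a+b)\sin\pi\theta\approx\ell$, we have $J\approx1/\ell$.

\emph{Lower bounds.} In \eqref{sumform} it suffices to consider Schwartz functions of a single type $\nu$. By \eqref{dict} and Lemma \ref{lem:rho}(1),
$$B\|f\|_2^2\le\frac1{2\pi}\int|h(it)|^2\rho(t)\,dt.$$
Since $\rho\le1\le\omega$, Plancherel's theorem bounds the right-hand side by $\int|g|^2\omega$. Hence $K\ge B$. On the other hand, $|h(it)|^2\le J\int|g|^2\omega$ by the Cauchy--Schwarz inequality, so
\begin{equation}\label{lower}
K\ge\frac{2\pi B}{J\int\rho}.
\end{equation}
If $a,b\ge2$, then $\int\rho\approx1/\tau$ by Lemma \ref{lem:rho}(2), and \eqref{lower} gives $K\gtrsim\varepsilon B$. Otherwise $\varepsilon\le\ell<4$. In both cases $K\gtrsim(1+\varepsilon)B$.

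\emph{Upper bounds.} Let $\nu=d/2$. Fix a smooth $g_1\ge0$, $g_1\not\equiv0$, supported in $[0,1]$, with transform $h_1$. Take $g(u)=g_1(u/\delta)$ in \eqref{dict}. The left-hand side of \eqref{heis} is at most $e^{\ell\delta}\|g\|_2^2$, because $2a\theta=\ell$. By Lemma \ref{lem:rho}(2),
$$\frac KB\le\frac{e^{\ell\delta}}{\phi(\tau/\delta)},\qquad\phi(y)=\frac{\int|h_1(it)|^2e^{-Cy^2t^2}dt}{\int|h_1(it)|^2dt}.$$
Clearly $\phi(y)\gtrsim1/(1+y)$, and $\phi(y)\to1$ as $y\to0$. The choice $\delta=1/\ell$ completes the proof of \eqref{twosided}. The choice $\delta=\sqrt\varepsilon/\ell$ shows that $K/B\to1$ as $\varepsilon\to0$.

Finally, let $\varepsilon$ be large, so that $a,b\ge2$, and take $g=1/\omega$. By \eqref{beta}, $h$ is admissible and $|h(it)|^2=J^2\chi(t)$, where
$$\chi(t)=\frac{\sin^2\pi\theta}{\sin^2\pi\theta+\sinh^2\frac{\pi t}{2(a+b)}},\qquad0\le1-\chi(t)\lesssim\min\Big(1,\frac{t^2}{\ell^2}\Big).$$
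Thus $K\le2\pi B/(J\int\rho\chi)$. By Lemma \ref{lem:rho}(2),
$$\int\rho\,(1-\chi)\lesssim\frac1{\tau^2\ell}\approx\frac1\varepsilon\int\rho.$$
Together with \eqref{lower}, this proves \eqref{large}. \qed

\subsection{Proof of Corollary \ref{cor:asym}}
Let $a=b=m$. Then $A(s)=m$, $E_v(s)=e^{-mv}\cosh sv/\cosh mv$, and $\Omega$ is even. By \eqref{gamma},
$$\log\frac{\Omega(0)^2}{\gamma(m)^2}=-2\int_0^\infty e^{-mv}(1-\sech mv)k(v)\,dv.$$
For fixed $\nu$ we have, uniformly on $(0,\infty)$,
\begin{equation}\label{kexp}
2k(v)=v^{-2}+(1-\nu)v^{-1}+O(1).
\end{equation}
So the last logarithm equals $-mI(-1)+(\nu-1)I(0)+O(1/m)$, where
$$I(z)=\int_0^\infty y^{z-1}e^{-y}(1-\sech y)\,dy=\Gamma(z)\big(1-2^{1-z}(1-2^{1-z})\zeta(z)\big).$$
This identity follows from $e^{-y}\sech y=2/(e^{2y}+1)$ for $\Re z>1$, and by analytic continuation for $\Re z>-2$. Using $\zeta(0)=-\frac12$, $\zeta'(0)=-\frac12\log2\pi$ and $\zeta(-1)=-\frac1{12}$, we find
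$$I(0)=\log\frac4\pi,\qquad I(-1)=-\frac73\log2-12\zeta'(-1)=-\log\kappa.$$
Stirling's formula now gives, for every fixed $\nu$,
\begin{equation}\label{omega0}
\Omega(0)^2\sim2\pi\Big(\frac{2m}\pi\Big)^{\nu-1}\Big(\frac{\kappa m}{2\pi e}\Big)^m.
\end{equation}

Let $\nu=d/2$. By \eqref{axis}, $B=\Omega(0)^2/\gamma(0)^2$. Since $T(v)=\tanh mv\to1$, formula \eqref{gamma} shows that $\rho(t)\to|\gamma(it)/\gamma(0)|^2$. The convergence is dominated, by Lemma \ref{lem:rho}(2). Hence \eqref{large} yields
$$K_d(m,m)\sim\frac{4m\,\Omega(0)^2}{\int|\gamma(it)|^2dt}.$$
By \eqref{planch} applied to the Gaussian, $\int|\gamma(it)|^2dt=2^{2-\nu}\pi\,\Gamma(\nu)$. It remains to insert \eqref{omega0}. \qed

\section{Proofs of Theorem \ref{thm:gaps} and Corollary \ref{cor:ST}}\label{sec4}

The Gaussian shows that $\kappa(S)\le1$, and Corollary \ref{cor:asym} shows that $\kappa(S)\ge\kappa$.

\subsection{Preliminaries}
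Stirling's formula gives, in the whole plane,
\begin{equation}\label{stirling}
\log|\gamma_*(s)|=\frac{|\sigma|}2\log\frac{|\sigma|}{2\pi e}-Q(s)+\frac{\nu-1}2\log(1+|s|)+O(1),
\end{equation}
where
$$Q(s)=\frac{|s|}2\big(\alpha\sin\alpha+\cos\alpha\log\cos\alpha\big),\qquad\alpha=\arctan\Big|\frac t\sigma\Big|.$$
The function $Q$ is continuous and homogeneous of degree one, and $Q(it)=\frac\pi4|t|$. The bracket increases on $[0,\pi/2]$ and behaves like $\alpha^2/2$ near $0$. Hence, with some $c_0>0$,
\begin{equation}\label{Q}
c_0\,t^2/|s|\le Q(s)\le\tfrac\pi4|t|.
\end{equation}

Let $\Omega_m$ be the outer function for $a=b=m$, and put
\begin{equation}\label{Lam}
\Lambda_m(s)=\log\frac{\Omega_m(s)}{\Omega_m(0)}=\int_0^\infty e^{-mv}\,\frac{\cosh sv-1}{\cosh mv}\,k(v)\,dv.
\end{equation}
By \eqref{kexp}, uniformly for $|s|\le1/2$,
\begin{equation}\label{Lamlim}
\frac{\Lambda_m(ms)}m\to\Lambda(s):=\int_0^\infty e^{-y}\,\frac{\cosh sy-1}{2y^2\cosh y}\,dy.
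\end{equation}
Note that $\Lambda(0)=0$ and $\Lambda''(0)>0$.

\subsection{Lower bounds for $\kappa(S)$}
Suppose that $\kappa(S)<\lambda$. Then $\lambda>\kappa$, and some $f\ne0$ satisfies
\begin{equation}\label{hyp}
\Pi_m(f)\le\Big(\frac{\lambda m}{2\pi e}\Big)^m\qquad\text{for all large }m\in S.
\end{equation}
All moments of $f$ and $\wh f$ are finite, so $f$ is a Schwartz function. Passing to a non-zero component, we may assume that $f$ has type $\nu$. With $\Phi$ as in Lemma \ref{lem:mellin}, the function $\Psi(s)=\Phi(s)\Phi(-s)$ is even, entire and not identically zero.

\begin{proof}[Proof of the ``if'' part of \textnormal{(1)}]
Assume that $S$ is not porous and that $\lambda<1$. There is a sequence $R\to\infty$ along which all subintervals of $[0,2R]$ disjoint from $S$ have length $o(R)$.

By H\"older's inequality, $\log\Pi_\sigma(f)-\sigma\log R$ is convex in $\sigma\ge-\frac14$. It is $O(\log R)$ at $\sigma=-\frac14$. At the points of $S$ it is at most $R\,\varphi(\sigma/R)+O(1)$, where $\varphi(y)=y\log\frac{\lambda y}{2\pi e}$ is uniformly continuous on $[0,2]$. Consequently,
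$$\log\Pi_\sigma(f)\le|\sigma|\log\frac{\lambda|\sigma|}{2\pi e}+o(R),\qquad-\tfrac14\le\sigma\le R+1.$$
Applying \eqref{carlson} with $m=\frac14$ to the integrals \eqref{mellin}, written in the variable $\log r$, we get
$$|\gamma(s)^2\Psi(s)|\lesssim\big(\Pi_{\sigma-1/4}(f)\,\Pi_{\sigma+1/4}(f)\big)^{1/2},\qquad\sigma\ge0.$$
By \eqref{stirling}, \eqref{Q} and the evenness of $\Psi$,
$$R^{-1}\log|\Psi(Rs)|\le|\sigma|\log\lambda+\tfrac\pi2|t|+o(1),\qquad|s|\le1.$$

Let $\beta=\frac2\pi\log\frac1\lambda>0$. The function
$$p(s)=\tfrac\pi2t+\beta\Im\big(s\log(-is)\big)=t\big(\tfrac\pi2+\beta\log|s|\big)-\beta|\sigma|\arctan\frac{|\sigma|}t$$
is harmonic in the upper half of the unit disc. On the boundary of this half-disc it majorizes $|\sigma|\log\lambda+\frac\pi2t$. By the maximum principle, $R^{-1}\log|\Psi(Rs)|\le p(s)+o(1)$ in the half-disc.

If $\eta>0$ is small, then $p$ is strictly negative on the closed half-circle $|s|=\eta$, $t\ge0$. Since $\Psi$ is even, $\max_{|s|=\eta R}|\Psi|\to0$. Hence $\Psi\equiv0$, a contradiction. Thus $\kappa(S)=1$.
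\end{proof}

\begin{proof}[Proof of the ``only if'' part of \textnormal{(2)}]
Assume that $m'/m\to q\in(1,\infty)$ along a sequence of pairs from $S$ with $m\to\infty$. Apply \eqref{carlson} and \eqref{dict} to $h=\Omega_m\Phi$ at the points $s$ and $-s$. This gives $|\Psi(s)\Omega_m(s)^2|\lesssim\Pi_m(f)$ for $|\sigma|\le m/2$. By \eqref{hyp} and \eqref{omega0},
$$\log|\Psi(s)|\le m\log(\lambda/\kappa)-2\Re\Lambda_m(s)+o(m),\qquad|s|\le m/2.$$
The same holds with $m'$ in place of $m$. So, by \eqref{Lamlim}, on the circle $|s|=1/2$
$$\frac{\log|\Psi(ms)|}m\le q\log\frac\lambda\kappa-2\max\big(\Re\Lambda(s),\,q\Re\Lambda(s/q)\big)+o(1).$$

Now average over the circle. The circular means of $\log|\Psi|$ increase with the radius, so the mean of the left-hand side is at least $-o(1)$. Both functions under the maximum are harmonic and vanish at $0$. Hence the mean of twice their maximum equals the mean $\delta_q$ of the modulus of their difference. We have $\delta_q>0$, since $\Lambda''(0)\ne0$ and $q\ne1$. Thus $\lambda\ge\kappa e^{\delta_q/q}$ for every $\lambda>\kappa(S)$, and so $\kappa(S)>\kappa$.
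\end{proof}

\subsection{Construction of functions with small moments}
From now on $\nu=d/2$. Suppose that an entire function $\Phi\not\equiv0$ satisfies, for every $N>0$,
\begin{equation}\label{goal}
\limsup_{s\to\infty,\ |\sigma|\in S\cup[0,N]}\ \frac{\log|\Phi(s)|-Q(s)-\frac12|\sigma|\log\lambda}{|s|}<0.
\end{equation}
By \eqref{stirling} and Lemma \ref{lem:mellin}(2), $\Phi$ corresponds to a radial $f\ne0$ with
\begin{equation}\label{both}
\norm{|x|^mf}_2^2+\norm{|\xi|^m\wh f\,}_2^2\lesssim\Big(\frac{\lambda m}{2\pi e}\Big)^m,\qquad m\in S.
\end{equation}
In particular, $f$ is a Schwartz function and $\kappa(S)\le\lambda$.

\begin{proof}[Proof of the ``only if'' part of \textnormal{(1)}]
Let $S$ be porous with constant $\delta<1$. We shall verify \eqref{goal} for some $\lambda<1$.

For all $j\ge j_0$, the interval $[\delta/2,1]$ contains a subinterval of length $\delta/2$ disjoint from $2^{-j}S$. Let $\varphi_j\ge0$ be a translate of a fixed smooth bump, supported in this subinterval. Choose a smooth $\chi\ge0$ supported in $[\frac12,2]$ with $\sum_{j\in\mathbb Z}\chi(2^{-j}y)=1$ for $y>0$. Put
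$$u_j(y)=-|y|\chi(|y|)+p_j\varphi_j(|y|),$$
where the number $p_j$ is determined by $\int u_j(y)y^{-2}dy=0$. The $u_j$ are even and uniformly bounded in $C^2$. Moreover,
\begin{equation}\label{onS}
\sum_{j\ge j_0}2^ju_j(2^{-j}\sigma)=-|\sigma|\qquad\text{if }|\sigma|\in S,\ |\sigma|\ge2^{j_0}.
\end{equation}

For $t>0$ let $H_j(s)=\frac1\pi\int\frac{u_j(y)}{y-s}\,dy$. These functions are uniformly bounded in $C^1$ up to the real axis, where $\Im H_j=u_j$. They extend analytically to $|s|<\delta/2$, and $H_j(0)=H_j'(0)=0$. Hence $|H_j'(s)|\lesssim\min(|s|,|s|^{-2})$ uniformly in $j$. It follows that
$$H(s)=\sum_{j\ge j_0}2^jH_j(2^{-j}s)$$
converges, and that $|H'|\le M$ in the upper half-plane for some $M$.

The function $U(s)=\Im H(\sigma+i|t|)+M|t|$ is $2M$-Lipschitz and vanishes at $0$. It is harmonic off the real axis and non-decreasing in $|t|$, so it is subharmonic in $\mathbb C$. For large $|\sigma|\in S$, \eqref{onS} gives
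\begin{equation}\label{Ubound}
U(s)\le-|\sigma|+2M|t|\le-\tfrac34|s|+(1+4M^2)\,t^2/|s|.
\end{equation}
Here we used $|\sigma|\ge|s|-t^2/|s|$ and $2M|t|\le|s|/4+4M^2t^2/|s|$.

We now use H\"ormander's theorem \cite[Theorem 4.4.4]{Ho1}: if $\varphi$ is subharmonic in $\mathbb C$ and $e^{-\varphi}$ is integrable near $0$, then there is an entire $\Phi$ with $\Phi(0)=1$ and
$$\int_{\mathbb C}|\Phi|^2e^{-\varphi}(1+|s|^2)^{-3}\,d\sigma\,dt<\infty.$$
Take $\varphi=2\eta U$, where $\eta>0$ satisfies $\eta(1+4M^2)\le c_0$ and $2M\eta<\pi/4$. Since $U$ is Lipschitz, the mean value inequality gives $|\Phi(s)|\lesssim(1+|s|)^3e^{\eta U(s)}$.

By \eqref{Q} and \eqref{Ubound}, $\eta U\le Q-\frac34\eta|s|$ for large $|\sigma|\in S$. In a fixed vertical strip we have $\eta U\le2M\eta|s|$ and $Q(s)/|s|\to\pi/4$. Therefore \eqref{goal} holds with $\lambda=e^{-\eta}<1$.
\end{proof}

For superlacunary sets we need a building block, which is a polynomial approximation to the extremal function $1/\Omega_m$.

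\begin{lemma}\label{lem:block}
For every $\lambda>\kappa$ there are $n\in\mathbb N$ and an even polynomial $P$ with $P(0)=1$ such that
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item $\log|P(s)|<Q(s)+\frac n2\log\lambda$ on the lines $\sigma=\pm n$;
\item $\log|P(it)|<\frac\pi4|t|$ for real $t\ne0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $n$ be large and $m=n+1$. The function $h_*(s)=\exp(s^2/(2m^2))$ is even and admissible for $a=b=m$, and $|h_*|\le\sqrt e$ in the strip. Let $f_*$ be the radial function corresponding to $\Phi=h_*e^{-\Lambda_m}$.

Approximate $f_*$ and its Fourier transform, in $L_2(|x|^{2m}dx)$, by a radial polynomial times $e^{-\pi|x|^2}$ and its Fourier transform. By \eqref{dict} and \eqref{carlson}, we obtain polynomials $P$ for which $Pe^{\Lambda_m}-h_*$ is arbitrarily small, uniformly for $|\sigma|\le n$. Taking the even part and normalizing, we get an even $P$ with $P(0)=1$ and
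\begin{equation}\label{PL}
|P(s)e^{\Lambda_m(s)}|\le2,\qquad|\sigma|\le n.
\end{equation}
The constants below do not depend on $n$ or $P$. Note that $v^2k(v)\lesssim1$.

(a) By \eqref{Lam},
$$\big|\Re\Lambda_m(m+it)-\Re\Lambda_m(n+it)\big|\le\int_0^\infty e^{-mv}\,v\tanh(mv)\,k(v)\,dv\lesssim1.$$
Hence, for $s=n+it$,
$$|\Omega_m(s)|\approx|\gamma(s+1)|\approx|s|^{1/2}|\gamma(s)|.$$
Since $\frac{\nu-1}2\ge-\frac14$, relations \eqref{PL}, \eqref{stirling} and \eqref{omega0} give
$$\log|P(s)|\le Q(s)+\tfrac n2\log\kappa+O(\log n).$$
This implies (a) for large $n$.

(b) By \eqref{PL} and the Schwarz lemma, the even function $Pe^{\Lambda_m}$ is bounded by $1+3|s|^2/n^2$ for $|s|\le n$. By \eqref{Lam}, $|\Lambda_m(it)|\lesssim t^2/n$. Thus $\log|P(it)|\le Ct^2/n$ for $|t|\le n$, which proves (b) for $0<|t|\le\sqrt n$.

For $|t|\ge\sqrt n$ we use \eqref{axis}, Lemma \ref{lem:rho}(2) and \eqref{stirling}:
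$$-\Lambda_m(it)=\tfrac12\log\rho(t)-\log\Big|\frac{\gamma(it)}{\gamma(0)}\Big|\le\tfrac\pi4|t|-\tfrac34\log|t|+C.$$
Together with \eqref{PL}, this gives (b) for large $n$.
\end{proof}

\begin{proof}[Proof of the ``if'' part of \textnormal{(2)}]
Let $S$ be superlacunary and $\lambda>\kappa$. Take $n$ and $P$ from Lemma \ref{lem:block}, and put $V(s)=\frac1n\log|P(ns)|$. Since $P$ is even and $P(0)=1$,
\begin{equation}\label{Vgrowth}
V(s)\le C_P\log(1+|s|^2).
\end{equation}

Let $R_1=\min S$, and let $R_{j+1}$ be the first element of $S$ exceeding $2R_j$. As $S$ is superlacunary, $R_{j+1}/R_j\to\infty$, and the elements of the block $S\cap[R_j,2R_j]$ are $(1+o(1))R_j$. These two properties persist if we round each $R_j$ up to a multiple of $n$, keeping the same blocks. After doing so, define
$$\Phi(s)=\prod_jP(ns/R_j)^{R_j/n}.$$
The product converges because $\sum1/R_j<\infty$. It is entire, $\Phi(0)=1$, and $\log|\Phi(s)|=\sum_jR_jV(s/R_j)$.

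Let $R(s)$ be the member of $(R_j)$ closest to $|s|$ on the logarithmic scale. By \eqref{Vgrowth}, the $j$-th term of the sum is at most a constant times $|s|\min\big(|s|/R_j,(R_j/|s|)^{1/2}\big)$. Since $R_{j+1}/R_j\to\infty$, we obtain
$$\log|\Phi(s)|\le R(s)V\big(s/R(s)\big)+o(|s|),\qquad s\to\infty.$$

Consider a sequence realizing the upper limit in \eqref{goal}. We may assume that $s/|s|\to z$ and $|s|/R(s)\to y\in[0,\infty]$.

If $\Re z\ne0$, then $|\sigma|\in S$ and $|\sigma|\approx|s|$. Eventually $R(s)$ is the scale of the block containing $|\sigma|$, so $s/R(s)$ tends to a point with real part $\pm1$. The limit in \eqref{goal} is then negative, by Lemma \ref{lem:block}(a) and the upper semicontinuity of $V$.

If $\Re z=0$, the limit is at most $V(yz)/y-\pi/4$. By \eqref{Vgrowth}, the quotient here can be replaced by $0$ when $y=0$ or $y=\infty$. So the limit is negative by Lemma \ref{lem:block}(b).

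Thus \eqref{goal} holds for every $\lambda>\kappa$, and $\kappa(S)=\kappa$. This completes the proof of Theorem \ref{thm:gaps}.
\end{proof}

\subsection{Proof of Corollary \ref{cor:ST}}
For $w$ as in \eqref{weight},
\begin{equation}\label{series}
\|fw\|_2^2+\|\wh fw\|_2^2=\sum_{m>d/2}\frac{c_m}{m!}\Big(\norm{|x|^mf}_2^2+\norm{|\xi|^m\wh f\,}_2^2\Big).
\end{equation}

Let $D\ge D_*$, $\sum c_mD^{-2m}=\infty$ and $f\in E_w$. Since $\wh f$ is bounded and $\wh fw\in L_2$, we have $f\in L_2$. By Corollary \ref{cor:asym},
$$K_d(m,m)/m!\approx m^{(d-1)/2}D_*^{-2m}\ge D^{-2m}$$
for large $m$. So the series \eqref{series} diverges unless $f=0$. Hence $D\in G$.

Let $D<D_*$, and choose $\lambda>\kappa$ with $\lambda D^2<2\pi$. Put $c_m=D^{2m}$ if $m$ is a factorial and $c_m=0$ otherwise, so that $\sum c_mD^{-2m}=\infty$. The factorials form a superlacunary set $S$, so the preceding proof provides a Schwartz function $f\ne0$ satisfying \eqref{both}. Since $(m/e)^m\le m!$, the terms of \eqref{series} are $O\big((\lambda D^2/(2\pi))^m\big)$. Thus $f\in E_w$ and $D\notin G$. \qed

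\section{Final remarks and open problems}\label{sec5}

1. If $\|f\|_2$ in \eqref{heis} is replaced by $|f(0)|$, the method gives the best constant exactly. This is a weighted inequality of Landau--Kolmogorov type, of the kind considered in \cite[Theorem 1.3]{ST}.

\begin{proposition}
Let $a>0$, $b>\nu=d/2$ and $\vartheta=(b-\nu)/(a+b)$. For Schwartz functions $f$,
$$|f(0)|^2\le\frac{\pi\,|\mathbb S^{d-1}|\,\big(\gamma(\nu)/\Omega(-\nu)\big)^2}{2(a+b)\,\vartheta^\vartheta(1-\vartheta)^{1-\vartheta}\sin\pi\vartheta}\ \norm{|x|^af}_2^{2\vartheta}\,\norm{|\xi|^b\wh f\,}_2^{2(1-\vartheta)},$$
and the constant is best possible.
\end{proposition}

\begin{proof}
Only the radial component contributes to $f(0)$. The inequality is dilation invariant, so it is equivalent to the one in which the product of the moments is replaced by $\int|g|^2\omega$, now with $\omega(u)=\vartheta e^{2au}+(1-\vartheta)e^{-2bu}$. By \eqref{mellin},
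$$f(0)=\int\wh f=|\mathbb S^{d-1}|^{1/2}\,\gamma(\nu)\,h(-\nu)/\Omega(-\nu).$$
By the Cauchy--Schwarz inequality, $|h(-\nu)|^2\le\int e^{-2\nu u}\omega^{-1}du\int|g|^2\omega\,du$. The first factor is given by \eqref{beta}, with $\vartheta$ in place of $\theta$ and $s=-2\nu$. Equality holds for $g=e^{-\nu u}/\omega$, whose transform is admissible. Since $b>d/2$, sharpness follows by approximating the corresponding function by Schwartz functions.
\end{proof}

2. Let $N_m(f)=\norm{|x|^mf}_2+\norm{|\xi|^m\wh f\,}_2$, and let $C_m$ be the best constant in the inequality
$$\sqrt{m!}\,\|f\|_\infty\le C_m^m\,N_m(f),$$
which is the case $p=q=2$ of the second estimate in \cite[Theorem 1.3]{ST}. Then $C_m\to D_*$.

Indeed, put $K=K_d(m,m)$ and $R=K^{1/(2m)}\approx\sqrt m$. For large $m$,
$$\|f\|_\infty\le\|\wh f\,\|_1\lesssim R^{d/2}\big(\|f\|_2+R^{-m}N_m(f)\big)\lesssim R^{d/2}K^{-1/2}N_m(f).$$
Conversely, take $f\ne0$ with $N_m(f)\le3K^{1/2}\|f\|_2$. Splitting $\|f\|_2$ at $|x|=2R$ gives $\|f\|_2\lesssim R^{d/2}\|f\|_\infty$. So $C_m^m$ equals $(m!/K)^{1/2}$ up to powers of $m$, and Corollary \ref{cor:asym} applies.

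\vspace{1mm}
3. Two questions are left open here. First, when $\varepsilon\approx1$, Theorem \ref{thm:main} determines $K_d(a,b)$ only up to an absolute factor. Second, Theorem \ref{thm:gaps} identifies the two ends of the scale but none of the intermediate values. The simplest case is the following.

\vspace{1mm}
{\it Open problem.} For $q>1$, compute $\kappa(S)$ for $S=\{\lfloor q^j\rfloor:j\ge1\}$. By Theorem \ref{thm:gaps}, it lies strictly between $\kappa$ and $1$.

\end{document}
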